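# Effective uniformization and intrinsic GCM spheres: direct proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the principal results of Klainerman and Szeftel [KS2]: effective uniformization of almost round spheres, its stability, and the existence and uniqueness of intrinsic GCM spheres in perturbations of Kerr. The first follows, with explicit constants, from an isoperimetric inequality applied to spherical caps. The second follows from the spectral gap of the round sphere. The third follows from one contraction for three scalar functions. No result of [KS2] or of its companion [KS1] is used.

## 1. Results and previous work

Let $(\mathbb S^2,\gamma)$ be the unit sphere and $x$ its position vector. Unlabelled integrals, norms and operators refer to $\gamma$, and $\langle\cdot\rangle$ denotes the average.

Let $(\Sigma,g)$ be a smooth Riemannian 2-sphere with area $4\pi r^2$ and Gauss curvature $K$. A *centred uniformization* is a diffeomorphism $\Phi:\mathbb S^2\to\Sigma$ with
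$$\Phi^*g=r^2e^{2\phi}\gamma,\qquad \int x\,e^{2\phi}=0 .$$
The components of $J=\Phi^{-1}:\Sigma\to\mathbb R^3$ are the *canonical $\ell=1$ modes*.

**Theorem A.** A centred uniformization exists and is unique up to $O(3)$. Scale so that $r=1$.

1. Always, $e^{-2\phi}\ge 3-2\max K$.
2. If $|K-1|\le\varepsilon\le\frac14$, then $\|\phi\|_\infty\le50\varepsilon$.
3. If also $\|K-1\|_{H^s(g)}\le\varepsilon$ for some $s\ge0$, then $\|\phi\circ J\|_{H^{s+2}(g)}\le C_s\varepsilon$.

**Theorem B.** Let $(\Sigma_i,g_i)$, $i=1,2$, satisfy $|r_i^2K_i-1|\le\frac14$ and have centred uniformizations $(\Phi_i,\phi_i)$. For a diffeomorphism $\Psi:\Sigma_1\to\Sigma_2$ put
$$f=\Phi_2^{-1}\circ\Psi\circ\Phi_1,\qquad h=r_1^{-2}e^{-2\phi_1}(\Psi\circ\Phi_1)^*g_2 .$$
If $\|h-\gamma\|_\infty\le\delta$ with $\delta$ small, there is $O\in O(3)$ with
$$\|f-Ox\|_\infty+\|f-Ox\|_{H^1}\lesssim\delta .$$
If also $\|h-\gamma\|_{H^n}\le\delta$ for an integer $n\ge2$, with $\delta$ small in terms of $n$, then
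$$\|f-Ox\|_{H^{n+1}}+\|\phi_1-\phi_2\circ f\|_{H^n}\lesssim_n\delta .$$

Theorem A contains [KS2, Theorem 3.1 and Corollary 3.8]. Theorem B with $n=2$ contains [KS2, Theorem 4.1], which assumes four derivatives. The intrinsic GCM theorem [KS2, Theorem 7.3] is **Theorem C**, stated in Section 4.

**Previous proofs.** In [KS2] the bound on $\phi$ uses Onofri's inequality, its improvement by Chang and Yang, and an argument by contradiction. Related estimates were obtained earlier, also by compactness, by Shi, Wang and Wu [SWW, §3] and by Nerz [N]. Kröncke and Wolff [KW, Appendix D] follow the Onofri route for a variant. Stability is proved in [KS2] using the Friesecke–James–Müller rigidity theorem.

The intrinsic spheres are built in [KS2] in three stages:

- the main theorem of [KS1], an iteration for a surface coupled to a frame that is not a priori tangent to it;
- a second iteration, over bases of $\ell=1$ modes;
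- an adjustment of six parameters.

Fang, Giorgi and Wan [FGW] adapt this scheme to the charged case.

**What is new.** We obtain the one-sided bound A(1), the explicit constants, and the weaker hypothesis in Theorem B. The proofs use none of the tools or stages just listed. In particular, the six-parameter family of [KS2, Theorem 1.5] is bypassed, and we do not reprove it.

We use classical uniformization, standard elliptic and Sobolev estimates, and the null structure and Bianchi equations.

Several ideas are borrowed. Centring is due to Hersch [He]. Pointwise bounds from Bol's inequality go back to Bandle and Suzuki [Ba, Su]. Combining centring with the spectral gap is as in Hirsch and Zemas [HZ]. That the mass removes the $\ell=1$ kernel is familiar from Huisken and Yau [HY], and is also the mechanism in [KS2].

## 2. Proof of Theorem A

### Centring

For $p\in\mathbb S^2$ and $0\le\tau<1$, let $D=D_{p,\tau}$ be the Möbius dilation towards $p$. It satisfies
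$$p\cdot Dx=\frac{p\cdot x+\tau}{1+\tau\,p\cdot x},\qquad \operatorname{Jac}D=\frac{1-\tau^2}{(1+\tau\,p\cdot x)^2}.$$
Every conformal diffeomorphism of $\mathbb S^2$ is a dilation followed by an element of $O(3)$. Note that
$$p\cdot(Dx-x)\ge\tfrac\tau2\big(1-(p\cdot x)^2\big).\tag{1}$$

**Lemma 1.** For each measure $\sigma$ with smooth positive density there is a dilation $D$ with $\int Dx\,d\sigma=0$.

*Proof.* The function $E(M)=-\int\log|\operatorname{Jac}M|\,d\sigma$ on the conformal group satisfies $E(O\circ M)=E(M)$. Since $1+\tau\,p\cdot x\ge(1+p\cdot x)/2$, we have $E(D_{p,\tau})\to\infty$ as $\tau\to1$, uniformly in $p$. So $E$ attains its minimum at a dilation $D$. For every $p$,
$$E(D)\le E(D_{p,\tau}\circ D)=E(D)+2\tau\,p\cdot\int Dx\,d\sigma+O(\tau^2).$$
Hence the integral vanishes. ∎

Classical uniformization and Lemma 1 give a centred uniformization. If $J$ and $O\circ D\circ J$ are both centred, integrating (1) gives $\tau=0$. This proves uniqueness.

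### Bol's inequality

We include the classical proof [Ba, Su].

**Lemma 2** ([Bo]). Let $g=e^{2v}|dz|^2$ be smooth on a closed disc, with $K\le k$ and $k>0$. Its area $A$ and perimeter $L$ satisfy $L^2\ge4\pi A-kA^2$.

*Proof.* Write the harmonic extension of the boundary values of $v$ as $\log|F'|$, with $F$ holomorphic. Put $g_0=|F'|^2|dz|^2$ and $\psi=v-\log|F'|$. Every smooth subdomain has $g_0$-area $A_0=\frac1{2i}\oint\bar F\,dF$. Wirtinger's inequality on each boundary curve therefore gives $4\pi A_0\le L_0^2$, where $L_0$ is the $g_0$-perimeter.

For $t>0$, let $A(t),A_0(t),L_0(t)$ refer to $\{\psi>t\}$. At regular values, the divergence theorem gives $\oint_{\psi=t}|\nabla\psi|=\int_{\psi>t}K\,dA_g\le kA(t)$. By Cauchy–Schwarz and the coarea formula,
$$4\pi A_0(t)\le L_0(t)^2\le -kA(t)A'(t)e^{-2t}.$$
Multiply by $2e^{2t}$ and integrate over $t>0$. For the whole disc this yields
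$$4\pi(A-A_0)\le4\pi\int(e^{2\psi}-1)_+\,dA_{g_0}\le kA^2 .$$
Finally $4\pi A_0\le L^2$, since $g=g_0$ on the boundary. ∎

### Part 1

Put $k=\max K$. Fix $p$ and let $t=(1-p\cdot x)/2$, which is uniformly distributed on $[0,1]$. Let $4\pi a(t)$ be the area, for $e^{2\phi}\gamma$, of the cap about $p$ with boundary at level $t$. Then $a'(t)$ is the mean of $e^{2\phi}$ over the boundary circle, so $a'(0)=e^{2\phi(p)}$. Centring says $\int_0^1(1-2t)a'\,dt=0$, that is, $2\int_0^1a\,dt=1$.

The circle has round length $4\pi\sqrt{t(1-t)}$. Cauchy–Schwarz and Lemma 2 give
$$t(1-t)\,a'\ge a(1-ka).$$
Equivalently, $\big(\frac1a-k\big)\frac t{1-t}$ is nonincreasing. Its limit at $t=0$ is $c=e^{-2\phi(p)}$, so $a\ge t/(kt+c(1-t))$. Jensen's inequality for the probability measure $2t\,dt$ gives
$$1\ge\int_0^1\frac{2t\,dt}{kt+c(1-t)}\ge\frac3{2k+c}.$$
Thus $c\ge3-2k$.

### Part 2

Put $M=\|\phi\|_\infty$ and $q=-\Delta\phi=Ke^{2\phi}-1$. By part 1,
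$$-\varepsilon-2M\le q\le\frac{3\varepsilon}{1-2\varepsilon}\le6\varepsilon .$$
Since $\langle q\rangle=0$, averaging $(6\varepsilon-q)(q+\varepsilon+2M)\ge0$ gives $\langle q^2\rangle\le6\varepsilon(\varepsilon+2M)$.

Green's formula reads $\phi(p)-\langle\phi\rangle=-\langle q(1+\log t)\rangle$, and $\int_0^1(1+\log t)^2dt=1$. Also $\phi$ vanishes somewhere, because $\langle e^{2\phi}\rangle=1$. Hence
$$M^2\le(\operatorname{osc}\phi)^2\le4\langle q^2\rangle\le24\varepsilon(\varepsilon+2M),$$
and so $M\le50\varepsilon$.

### Part 3

Now $\Delta\phi=O(\varepsilon)$, so $\phi=O(\varepsilon)$ in $W^{2,4}\subset H^2\cap C^1$. Suppose $\|\phi\|_{H^j}\lesssim\varepsilon$ for an integer $j\ge2$. By the product estimates, the Sobolev norms of functions for $\gamma$ and $e^{2\phi}\gamma$ are uniformly equivalent up to order $j+1$. Fractional orders follow by interpolation. The equation
$$\Delta\phi=1-e^{2\phi}-(K-1)e^{2\phi}$$
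then gives $\phi=O(\varepsilon)$ in $H^{\min(s+2,\,j+1)}$ for both metrics. Induction finishes the proof. ∎

## 3. Proof of Theorem B

Since $r_2/r_1=1+O(\delta)$, we may rescale both metrics so that $r_1=r_2=1$. Then
$$f^*\gamma=e^{2(\phi_1-\phi_2\circ f)}h.\tag{2}$$
By Theorem A, $df$ is uniformly bounded.

**The $H^1$ estimate.** By Lemma 1, choose $D=D_{p,\tau}$ so that $F=D\circ f$ has $\int F=0$. By (2), the singular values $\sigma_1,\sigma_2$ of $dF$ have ratio $1+O(\delta)$. Also $\int\sigma_1\sigma_2=4\pi=\int|F|^2$. Therefore
$$\int\big(|dF|^2-2|F|^2\big)=\int(\sigma_1-\sigma_2)^2\lesssim\delta^2 .$$
The eigenvalues of $-\Delta$ are $0,2,6,\dots$, so $\|F-\Lambda x\|_{H^1}\lesssim\delta$ for some matrix $\Lambda$. As $|F|=1$, the quadratic form $|\Lambda x|^2-|x|^2$ is $O(\delta)$ in $L^2$. Thus $\Lambda^T\Lambda=I+O(\delta)$, and $\|F-Ox\|_{H^1}\lesssim\delta$ for some $O\in O(3)$.

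Both uniformizations are centred, so (1) and (2) give
$$\tau\lesssim p\cdot\int(Dx-x)e^{2\phi_2}=p\cdot\int Fe^{2\phi_1}dA_h=p\cdot\int Ox\,e^{2\phi_1}+O(\delta)=O(\delta).$$
Hence $D$ is $O(\delta)$-close to the identity in $C^1$, and $z=f-Ox$ satisfies $\|z\|_{H^1}\lesssim\delta$.

**The other estimates.** By (2) and conformal invariance, $\Delta_hf=-|df|_h^2f$. Write $h^{-1}dA_h=(\gamma^{-1}+b)\,dA_\gamma$. Then
$$\Delta z=-\operatorname{div}(b\,df)+E,\qquad E=2Ox-(\gamma^{-1}+b)(df,df)\,f .$$
Here $E$ is a polynomial without constant term in the bounded quantities $b,z,dz$. So $\|E\|_{H^j}\lesssim\|b\|_{H^j}+\|z\|_{H^{j+1}}$. Taking $j=0$ gives
$$\|z\|_\infty\lesssim\|z\|_{W^{1,4}}\lesssim\|b\,df\|_{L^4}+\|E\|_{L^2}+\|z\|_{L^2}\lesssim\delta .$$
Under the $H^n$ hypothesis, taking $j=n-1$ gives
$$\|z\|_{H^{n+1}}\lesssim\delta(1+\|z\|_{H^{n+1}})+\|z\|_{H^n}.$$
Interpolation with the $H^1$ bound yields $\|z\|_{H^{n+1}}\lesssim\delta$. Finally, (2) gives $\phi_1-\phi_2\circ f=\frac12\log\big(\frac12|df|_h^2\big)$, which is $O(\delta)$ in $H^n$. ∎

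Since $J_2\circ\Psi=f\circ J_1$, the canonical modes are stable too. Suppose the maps are calibrated as in [KS2], so that $f$ fixes a point, a tangent direction there, and the orientation. Then the bound in $H^3\subset C^1$ lets us take $O=I$.

## 4. Intrinsic GCM spheres: statement

As in [KS2], the background is a smooth vacuum spacetime with an outgoing geodesic foliation:
$$\mathbf g=-2\varsigma\,du\,ds+\varsigma^2\underline\Omega\,du^2+g_{ab}(dy^a-\varsigma\underline B^adu)(dy^b-\varsigma\underline B^bdu),$$
$$e_4=\partial_s,\qquad \partial_u=\varsigma\big(\tfrac12e_3-\tfrac12\underline\Omega e_4-\underline B\big).$$
We use the standard notation for Ricci coefficients and null curvature components.

A sphere $\Sigma$ with null normals satisfying $\mathbf g(e_3,e_4)=-2$ has null second fundamental forms $\chi,\underline\chi$, with traces $\kappa,\underline\kappa$. It also has
$$\zeta_a=\tfrac12\mathbf g(\mathbf D_ae_4,e_3),\qquad\beta_a=\tfrac12\mathbf R(e_a,e_4,e_3,e_4).$$
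Its Gauss curvature, mass aspect function and Hawking mass satisfy
$$K=-\rho-\tfrac14\kappa\underline\kappa+\tfrac12\hat\chi\cdot\hat{\underline\chi},\qquad
\mu=K-\operatorname{div}_g\zeta+\tfrac14\kappa\underline\kappa,\qquad
\frac{2m_\Sigma}{r_\Sigma}=1+\frac1{16\pi}\int_\Sigma\kappa\underline\kappa .\tag{3}$$

Take the reference mass $m_0$ of [KS2] as the unit. Then divide all lengths by the area radius $\mathring r$ of the initial sphere $\Sigma_0=\{u=s=0\}$. The reference mass becomes $m=1/\mathring r\le\frac14$. Identify $\Sigma_0$ with $\mathbb S^2$ by its centred uniformization. The region is
$$\mathcal R=\{|u|,|s|\le md\}\times\mathbb S^2,\qquad d\le1,$$
and background quantities are tensors on $\mathbb S^2$ depending on $(u,s)$.

Write $a=O_j(c)$ if all derivatives of $a$ of order at most $j$ in $m\partial_u,\partial_s,\nabla$ are $O(c)$. Fix $N=s_{max}\ge3$ and $0<\delta\le\varepsilon$.

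**(H1)** The metric coefficients $\varsigma,\underline\Omega,\underline B,g$, the Ricci coefficients, and the curvature components other than $\underline\alpha$ differ by $O_N(\varepsilon m)$ from their Schwarzschild values with mass $m$ and $r=1+s$. Also $\underline\alpha=O_N(\varepsilon)$.

**(H2)** On $\Sigma_0$ there are background modes $j:\mathbb S^2\to\mathbb R^3$ with $\|j-x\|_\infty\lesssim\delta m$ and $\|j-x\|_{H^{N-1}}\lesssim\delta$. There are constants $c_i$ and vectors $v_i=O(\varepsilon m)$ such that
$$\kappa-2,\qquad\underline\kappa-c_1-v_1\cdot j,\qquad\mu-c_2-v_2\cdot j\qquad\text{are }O(\delta m)\text{ in }H^N.$$
Moreover,
$$\int_{\Sigma_0}a\,j\,dA_g=O(\delta m^2)\quad\text{for}\quad a=\kappa-2,\quad\underline\kappa+2(1-2m_{\Sigma_0}),\quad\operatorname{div}_g\beta .$$

These are the hypotheses of [KS2] after rescaling. Its assumptions A1-Strong, A2 and A3 give (H1). Indeed, they give $r=1+s+O_N(\varepsilon m)$ and Hawking mass $m+O_N(\varepsilon m)$. By Theorem A, the conformal factor of $\Sigma_0$ is $O(\varepsilon m)$ in $H^{N+2}\subset C^N$, so derivatives may be measured with $\gamma$. Hypothesis (H2) collects what we need from A4-Strong and from the assumptions of [KS2, Theorems 6.1 and 7.3].

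We make two conventions explicit. First, the region must have room for an $O(\delta)$ deformation, as is tacit in [KS2]. Second, we read the closeness of $j$ to the canonical modes as including derivatives. The final remark treats closeness in the sup norm alone.

Fix $x_0\in\mathbb S^2$. A *deformation* is a graph $\Psi(x)=(mU(x),mS(x),x)$ in $\mathcal R$ with $U(x_0)=S(x_0)=0$. Thus $U,S$ are the unscaled functions of [KS2].

**Theorem C.** There are $\varepsilon_0,\theta_0,C_0>0$ with the following property. Assume (H1), (H2), $\varepsilon\le\varepsilon_0$ and $d\ge C_0\delta$. Then exactly one deformation $\Sigma$ with $\|(U,S)\|_{H^{N+1}}\le\theta_0$ has a null normal pair, with $e_4$ outgoing, such that
$$\kappa=\frac2{r_\Sigma},\quad
\underline\kappa=-\frac2{r_\Sigma}\Big(1-\frac{2m_\Sigma}{r_\Sigma}\Big),\quad
\mu\in\operatorname{span}(1,J),\quad
\int_\Sigma J\operatorname{div}_g\beta=0,\tag{4}$$
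where $J$ denotes the canonical modes of $\Sigma$. The pair is unique, the surface and the pair are smooth, and
$$\|(U,S)\|_{H^{N+1}}\lesssim\delta,\qquad|r_\Sigma-1|+|m_\Sigma-m_{\Sigma_0}|\lesssim\delta m .$$
In $H^N$, the quantities $\chi,\underline\chi,\zeta,K,\mu$ and the curvature components of $\Sigma$ are within $O(\varepsilon m)$ of their Schwarzschild values, except that $\underline\alpha=O(\varepsilon)$.

All constants depend only on $N$ and the constants in the hypotheses. In particular they are uniform as $\mathring r\to\infty$. Undoing the scaling gives the conclusions of [KS2, Theorem 7.3]. Conditions (4) are unchanged by rotating $J$, so they hold for the calibrated basis.

## 5. Proof of Theorem C

The Schwarzschild linearization of (4) has an inverse of size $1/m$. We show that the error in this linearization is a small multiple of $m$.

The unknown is $w=(U,S,W)$. On the graph we use the null pair normalized by $\mathbf g(e_4^w,e_3)=-2e^{mW}$. For a quantity $Q$ of this surface and pair, $Q^w$ denotes its pullback to $\mathbb S^2$.

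Let $X_n$ be the space of triples in $H^{n+1}\times H^{n+1}\times H^n$ vanishing at $x_0$, with norm $\|w\|_n$. We work on the convex set
$$\mathcal B=\{w\in X_N:\ \|w\|_N\le\theta,\ |U|,|S|\le d\},$$
where $\theta$ is a small constant and $\varepsilon_0,\theta_0\ll\theta$.

For a map $a$ on $\mathcal B$, let $[a]$ be the least constant such that
$$\|a(w)-a(0)\|_{H^{N-1}}\le[a]\,\|w\|_N,\qquad\|a(w)-a(w')\|_{H^1}\le[a]\,\|w-w'\|_2 .$$
We use repeatedly that $H^{N-1}$ is an algebra, that it multiplies $H^1$ and $H^{N-2}$ into themselves, and that $H^1\cdot H^1\subset L^2$.

### Step 1. Linearization in Schwarzschild

In Schwarzschild, $\mathbf D_4e_4=\mathbf D_4e_3=0$ and
$$\mathbf D_ae_4=\frac1r\partial_a,\quad\mathbf D_ae_3=-\frac{1-2m/r}{r}\partial_a,\quad\mathbf D_3e_4=\frac{2m}{r^2}e_4,\quad\mathbf D_3e_3=-\frac{2m}{r^2}e_3 .$$
The only nonzero curvature component is $\rho=-2m/r^3$.

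Put $\Upsilon=1-2m$ and $V=2S+\Upsilon U$. Displace the sphere $r=1$ by $(U,S)$ and boost its normals by $e^W$. To first order, the tangent vectors and the two normals become
$$\partial_a+\tfrac12U_ae_3+\tfrac12V_ae_4,\qquad(1+W)e_4+\nabla U,\qquad(1-W)e_3+\nabla V .$$
Substitution in the definitions gives the first variations $L_Qw$:
$$\begin{aligned}
L_gw&=2S\gamma,&L_Kw&=-(\Delta+2)S,\\
L_\kappa w&=\Delta U-2S+2W,&L_{\underline\kappa}w&=\Delta V+(2-8m)S+2\Upsilon W,\\
L_\zeta w&=\nabla\big(S-W+(1-3m)U\big),\quad&L_\beta w&=-3m\nabla U .
\end{aligned}\tag{5}$$

### Step 2. The error

**Lemma 3.** For $Q\in\{g,K,\kappa,\underline\kappa,\zeta,\beta\}$,
$$Q^w=Q^0+mL_Qw+m^2R_Q(w),\qquad R_Q(0)=0,\quad[R_Q]\lesssim\theta .$$

*Proof.* Let $p$ list $U,S$ with their first two derivatives, and $W$ with its first derivative. Call $C(w)$ a *small coefficient* if
$$\|C(w)\|_{H^{N-1}}\lesssim\theta,\qquad\|C(w)-C(w')\|_{H^1}\lesssim\|w-w'\|_2 .$$
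The entries of $p$ are small coefficients. By the chain rule and $N-1\ge2$, so is $a\circ\Psi$ whenever $a=O_{N-1}(\varepsilon)$. The property survives multiplication by a smooth function of small coefficients. Since $p$ is linear in $w$, we have $[Cp]\lesssim\theta$. It therefore suffices to write $R_Q$ as a sum of terms $Cp$.

Divide the background quantities into two lists.

- $Z$ contains the quantities in (H1) other than $\underline\alpha$, together with the first $s$-derivatives and angular derivatives of the metric coefficients. It is within $O_{N-1}(\varepsilon m)$ of its Schwarzschild value.
- $Z'$ contains $\underline\alpha$ and the $u$-derivatives of the metric coefficients. It is only $O_{N-1}(\varepsilon)$.

*(a) The list $Z'$ always comes with two factors of $mp$.* More precisely, for a fixed smooth function $F_Q$,
$$Q^w=F_Q\big(x,\ Z\circ\Psi,\ mp,\ m^2(Z'\circ\Psi)\otimes p\otimes p\big),\qquad F_Q(x,Z,0,0)=Q .\tag{6}$$

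To see this, express the frame $(\partial_a\Psi,e_3^w,e_4^w)$ in terms of $(\partial_a,e_3,e_4)$. The matrix is $I+H$. Here $H$ is a smooth function of the metric coefficients $c$ and of $m(\nabla U,\nabla S,W)$, and it vanishes when the latter does.

The connection coefficients of $(\partial_a,e_3,e_4)$ involve only $Z$. This is because $[e_4,\partial_a]=0$ and $[e_3,\partial_a]$ contains only angular derivatives of $c$. When $H$ is differentiated along the graph, $\partial_uc$ occurs only in the term $(\partial_cH)\,mU_a\,\partial_uc$, and $\partial_cH$ supplies a second factor $mp$.

Finally, $\rho^w$ and $\beta^w$ each have two arguments $e_4^w$, whereas $\underline\alpha$ has no argument $e_4$. So $\underline\alpha$ enters them with at least two factors of $H$. Using (3) for $K$, we obtain (6). The same argument gives (6) for $\chi$ and $\underline\chi$.

Let $Z_*$ be the Schwarzschild value of $Z$ at $r=1$. Then $(Z\circ\Psi-Z_*)/m$ is a small coefficient. Taylor's formula in (6) gives
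$$Q^w=Q\circ\Psi+m\,\partial_3F_Q(x,Z_*,0,0)\,p+m^2Cp,\tag{7}$$
where $\partial_3$ differentiates in the third argument.

*(b) The background satisfies $\partial_uQ=O_{N-1}(\varepsilon m)$.* We have
$$\partial_ug=\varsigma(\underline\chi-\underline\Omega\chi)-\mathcal L_{\varsigma\underline B}\,g.$$
The vacuum null structure and Bianchi equations [CK, Chapter 7], with the operators of the leaves, give
$$\begin{aligned}
\nabla_3\kappa&=(2\underline\omega-\tfrac12\underline\kappa)\kappa+2\operatorname{div}\eta+2|\eta|^2+2\rho-\hat\chi\cdot\hat{\underline\chi},\\
\nabla_3\underline\kappa&=-(2\underline\omega+\tfrac12\underline\kappa)\underline\kappa+2\operatorname{div}\underline\xi+2\underline\xi\cdot(\eta-3\zeta)-|\hat{\underline\chi}|^2,\\
\nabla_3\zeta&=-2\nabla\underline\omega-\underline\chi\cdot(\zeta+\eta)+2\underline\omega(\zeta-\eta)+\chi\cdot\underline\xi-\underline\beta,\\
\nabla_3\rho&=-\tfrac32\underline\kappa\rho-\operatorname{div}\underline\beta+(\zeta-2\eta)\cdot\underline\beta+2\underline\xi\cdot\beta-\tfrac12\hat\chi\cdot\underline\alpha,\\
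\nabla_3\beta&=(2\underline\omega-\underline\kappa)\beta+\nabla\rho+{}^*\nabla\,{}^*\!\rho+2\hat\chi\cdot\underline\beta+\alpha\cdot\underline\xi+3(\rho\eta+{}^*\!\rho\,{}^*\eta).
\end{aligned}$$
Only their form matters. They express the $u$-derivatives of $g,\kappa,\underline\kappa,\zeta,\rho,\beta$ as smooth functions of quantities within $O_{N-1}(\varepsilon m)$ of their Schwarzschild values. We count the product $\hat\chi\cdot\underline\alpha$ as one such quantity. In Schwarzschild these $u$-derivatives vanish, so here they are $O_{N-1}(\varepsilon m)$. For $K$, use (3) and $\partial_u(\hat\chi\cdot\hat{\underline\chi})=O_{N-1}(\varepsilon^2m)$. This proves (b).

Let $Q'_*$ be the Schwarzschild value of $\partial_sQ$ at $r=1$. By (b) and (H1),
$$Q\circ\Psi-Q^0=m\int_0^1\big(U\,\partial_uQ+S\,\partial_sQ\big)(tmU,tmS,x)\,dt=mSQ'_*+m^2Cp .$$
Insert this in (7). The resulting linear term depends only on Schwarzschild data, so it is $mL_Qw$. ∎

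### Step 3. The canonical modes

By Lemma 3, $g^w-\gamma$ and $K^w-1$ are $O(m\theta)$ in $H^{N-1}\subset L^\infty$. Also $\|g^w-g^{w'}\|_\infty\lesssim m\|w-w'\|_2$, since $g^w$ involves at most one derivative of $U,S$. Apply Theorem B to the pairs $(g^0,g^w)$ and $(g^w,g^{w'})$. For suitable rotations of the canonical modes $J^w$, we get
$$\|J^w-x\|_{H^N}\lesssim m\|w\|_N,\qquad\min_{O\in O(3)}\|J^{w'}-OJ^w\|_{H^1}\lesssim m\|w-w'\|_2 .$$
These bounds extend from smooth $w$ to all of $\mathcal B$ by approximation. Indeed, the modes subconverge in $C^1$ to a centred conformal diffeomorphism, which is unique up to $O(3)$ by (1).

Let $P$, with a subscript, denote projection onto round spherical harmonics of the indicated degrees. Let $I^w$ be the unique triple in $\operatorname{span}(1,J^w)$ with $P_{\le1}I^w=x$. It is obtained by inverting a $4\times4$ matrix close to the identity, and it does not depend on the rotation. Thus
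$$\operatorname{span}(1,I^w)=\operatorname{span}(1,J^w),\qquad I^0=x,\qquad[I]\lesssim m .\tag{8}$$

### Step 4. The equation and its linear part

Put $\nu^w=K^w-\operatorname{div}_{g^w}\zeta^w$ and $M^w=3\langle\nu^wx\rangle$. Define
$$G(w)=\frac1m\Big(P_{\ge1}\kappa^w,\ \ P_{\ge1}(\underline\kappa^w-\Upsilon\kappa^w),\ \ P_{\ge2}(\nu^w-M^w\cdot I^w),\ \ \int I^w\operatorname{div}_{g^w}\beta^w\,dA_{g^w}\Big).$$
By (3) and (8), $G(w)=0$ holds exactly when both expansions are constant and the last two conditions of (4) hold. A constant boost preserves these properties, and exactly one constant boost makes $\kappa=2/r_\Sigma$. The required value of $\underline\kappa$ then follows from the definition of $m_\Sigma$. So it suffices to solve $G(w)=0$.

Let $Y_n$ be the space of quadruples $q$ in which $q_1,q_2$ have mean zero, $P_{\le1}q_3=0$ and $q_4\in\mathbb R^3$. Give it the norm
$$\|q\|_{Y_n}=\|(q_1,q_2)\|_{H^{n-1}}+\|q_3\|_{H^{n-2}}+m^{-1}\big(\|P_1q_2\|_{L^2}+|q_4|\big).$$
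With $\mathcal A=\Delta+2-6m$, formulas (5) give the linear model $Lw=q$:
$$\begin{aligned}
q_1&=P_{\ge1}(\Delta U-2S+2W),&q_2&=2P_{\ge1}\mathcal AS,\\
q_3&=P_{\ge2}\big(\Delta W-2(\Delta+1)S-(1-3m)\Delta U\big),\quad&q_4&=6m\int Ux .
\end{aligned}$$

This system is triangular. The operator $\mathcal A$ equals $-6m$ in degree 1 and is uniformly invertible in degrees at least 2. So $q_2$ determines $S$ up to a constant. Next, $q_4$ determines $P_1U$, and $P_{\ge2}U$ is determined by
$$P_{\ge2}(\Delta q_1-2q_3)=P_{\ge2}\big(\Delta\mathcal AU+2(\Delta+2)S\big).$$
Then $q_1$ determines $P_1W$ and $q_3$ determines $P_{\ge2}W$. The condition $w(x_0)=0$ fixes the constants. Counting derivatives, $L:X_n\to Y_n$ is an isomorphism for $n=2$ and $n=N$, with bounds independent of $m$.

### Step 5. The contraction

The quantities $g^w-\gamma$, $\zeta^w$, $\beta^w$, $M^w$ and $I^w-x$ all have size $O(m\theta)$ in $H^{N-1}$ and satisfy $[\,\cdot\,]\lesssim m$. A product of two of them therefore has $[\,\cdot\,]\lesssim m^2\theta$. If one factor is differentiated, the same holds with $H^{N-2},L^2$ in place of $H^{N-1},H^1$. This applies to
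$$\operatorname{div}_{g^w}\zeta^w-\operatorname{div}\zeta^w,\qquad M^w\cdot(I^w-x),\qquad\int I^w\operatorname{div}_{g^w}\beta^w\,dA_{g^w}-\int x\operatorname{div}\beta^w .$$

Together with Lemma 3, this shows that each component of $G(w)-G(0)-Lw$ obeys its two bounds with constant $O(m\theta)$. The weight in $Y_n$ costs at most $m^{-1}$. Hence, for small $\theta$, the map $Tw=w-L^{-1}G(w)$ satisfies on $\mathcal B$
$$\|Tw-T0\|_N\le\tfrac12\|w\|_N,\qquad\|Tw-Tw'\|_2\le\tfrac12\|w-w'\|_2 .\tag{9}$$

It remains to estimate $G(0)$. In the three integrals of (H2), replacing $j$ by $x$ costs $O(\varepsilon\delta m^2)$. We have $\int x\,dA_g=0$, and $\int x\otimes j\,dA_g$ is close to $\frac{4\pi}3$ times the identity. The second integral therefore gives $|v_1|\lesssim\delta m$. So $\kappa$ and $\underline\kappa$ are within $O(\delta m)$ of constants in $H^{N-1}$.

After subtracting these constants, replacing $dA_g$ by $dA_\gamma$ again costs $O(\varepsilon\delta m^2)$. Thus $P_1\kappa$ and $P_1\underline\kappa$ are $O(\delta m^2)$. Finally, $\nu^0=\mu-\frac14\kappa\underline\kappa$ is within $O(\delta m)$ of $\operatorname{span}(1,x)$ in $H^{N-1}$. Hence $\|G(0)\|_{Y_N}\lesssim\delta$, and so $\|T0\|_N\lesssim\delta$.

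For large $C_0$, the ball $\|w\|_N\le2\|T0\|_N$ lies in $\mathcal B$. It is closed in $X_2$ by weak compactness. By (9), $T$ maps it to itself and is a contraction in $X_2$. So $G$ has a zero with $\|w\|_N\lesssim\delta$. By (9) again, it has no other zero in $\mathcal B$.

### Step 6. The remaining assertions

*Uniqueness.* Take a solution of (4) with $\|(U,S)\|_{H^{N+1}}\le\theta_0$, and boost by a constant so that $W(x_0)=0$. With $w_0=(U,S,0)$,
$$\kappa^w=e^{mW}\kappa^{w_0},\qquad m\Delta_{g^w}W=\nu^w-\nu^{w_0}.\tag{10}$$
As $\kappa^w$ is constant, $\|W\|_{H^{N-1}}\lesssim\varepsilon+\theta_0$. Then $\nu^w-1=O(m(\varepsilon+\theta_0))$ in $L^2$. The same bound holds in $H^N$, because $\nu^w\in\operatorname{span}(1,J^{w_0})$. The second identity in (10) now gives $\|W\|_{H^N}\lesssim\varepsilon+\theta_0$. Thus $w\in\mathcal B$, and it is the zero already found.

*Radius and mass.* The quantities $g,\kappa,\underline\kappa$ change by $O(m\|w\|_2)=O(\delta m)$ in $H^1$. So $r_\Sigma$ and $m_\Sigma$ change by $O(\delta m)$, and the final constant boost is $1+O(\delta m)$.

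*Estimates in $H^N$.* The metric and curvature components of $\Sigma$ involve only the quantities in (H1), evaluated on the graph, and $m(\nabla U,\nabla S,W)$. Their $H^N$ bounds follow from (H1) and $\|w\|_N\lesssim\varepsilon$.

By (6), $\hat\chi,\hat{\underline\chi},\zeta$ are $O(\varepsilon m)$ in $H^{N-1}$. Also $\nu-1=O(\varepsilon m)$ in $H^N$, since it lies in $\operatorname{span}(1,J)$. The expansions are constant, so the Codazzi and Ricci equations of $\Sigma$ and the definition of $\nu$ read
$$\begin{aligned}
\operatorname{div}_g\hat\chi&=\tfrac12\kappa\zeta-\zeta\cdot\hat\chi-\beta,\qquad&\operatorname{div}_g\hat{\underline\chi}&=-\tfrac12\underline\kappa\zeta+\zeta\cdot\hat{\underline\chi}+\underline\beta,\\
\operatorname{curl}_g\zeta&={}^*\!\rho-\tfrac12\hat\chi\wedge\hat{\underline\chi},&\operatorname{div}_g\zeta&=K-\nu .
\end{aligned}$$
The right sides are $O(\varepsilon m)$ in $H^{N-1}$. Ellipticity gives the $H^N$ bounds for $\hat\chi,\hat{\underline\chi},\zeta$. Those for $K$ and $\mu$ follow from (3).

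*Smoothness.* Suppose $w\in X_n$ with $n\ge3$. Constancy of the expansions is a quasilinear elliptic system for $(U,S)$, with principal part close to $(\Delta U,\Delta V)$ and coefficients in $H^n$. So $U,S\in H^{n+2}$. The elliptic equation for $J^w$ from Section 3 gives $\nu^w\in H^{n-1}$, and then (10) gives $W\in H^{n+1}$. By induction $w$ is smooth. ∎

**Remark.** Suppose $j$ is only assumed close to $x$ in the sup norm. The approximate eigenfunction equation in A4-Strong still bounds $j$ in $H^1$. Step 5 then gives $\|T0\|_2\lesssim\delta$ and, with (H1), $\|T0\|_N\lesssim\varepsilon$. Run the contraction on the set where $\|w\|_n\le2\|T0\|_n$ for both $n=2$ and $n=N$. All of Theorem C remains true, except that $(U,S)$ is now $O(\delta)$ in $H^3$ and $O(\varepsilon)$ in $H^{N+1}$. By (9), $\|w\|_N$ is comparable to $\|G(0)\|_{Y_N}$. So the bound $\|w\|_N\lesssim\delta$ holds exactly when the initial defect is $O(\delta)$ with derivatives.
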